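# A short proof of the semantic-security capacity theorem for arbitrarily varying wiretap channels with type-constrained states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldfeld, Cuff and Permuter determined the semantic-security capacity of the arbitrarily varying wiretap channel with type-constrained states and shared randomness. We prove their theorem in full without a soft-covering lemma. We bound the eavesdropper's probabilities only from below, which takes one application of Markov's inequality and no truncation. These bounds let us simulate her observation from a channel that almost always erases the message. Conditioning the random code on the bounds then gives the required code. The proof uses nothing from information theory beyond Fano's inequality and the basic properties of entropy.

## 1. The theorem

All alphabets are finite and logarithms are natural. In state $s\in\mathcal S$, the receiver's channel is $W_s(y|x)$ and the eavesdropper's is $V_s(z|x)$. A state sequence $\mathbf s\in\mathcal S^n$ selects the product channels $\prod_iW_{s_i}$ and $\prod_iV_{s_i}$.

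Fix any distribution $Q$ on $\mathcal S$. Given $\delta>0$, call $\mathbf s$ *allowed* if its empirical distribution $\nu_{\mathbf s}$ satisfies
$$|\nu_{\mathbf s}(s)-Q(s)|\le\frac{\delta}{|\mathcal S|}\mathbf 1\{Q(s)>0\}\qquad\text{for all }s.$$
States with $Q(s)=0$ never occur, so we delete them and assume $Q>0$.

A *code* with $N$ messages is a finite family of pairs (stochastic encoder, decoder), indexed by $\gamma$, together with a distribution $\mu$ on the indices. Let $\mathrm{err}_\gamma(m,\mathbf s)$ be the error probability of pair $\gamma$ for message $m$ under $\mathbf s$. The *error* and the *leakage* of the code are
$$\max_{m,\,\mathbf s}\ \sum_\gamma\mu(\gamma)\,\mathrm{err}_\gamma(m,\mathbf s)
\qquad\text{and}\qquad
\max_{\gamma,\,\mathbf s,\,P_M}I(M;\mathbf Z),$$
where $\mathbf s$ ranges over allowed sequences. Thus secrecy must hold for every value of the shared randomness and every message distribution.

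A rate $R$ is *achievable* if there is $\delta>0$ such that, for every $\epsilon>0$ and all large $n$, some code has $\ln N>n(R-\epsilon)$ and has error and leakage at most $\epsilon$. The capacity $C$ is the supremum of the achievable rates. These are the definitions of [1].

**Theorem** ([1, Theorem 1]).
$$C=\max_{P_{UX}}\big[I(U;Y)-I(U;Z|S)\big],$$
*where the joint law is*
$$P_{UX}(u,x)\,Q(s)\,W_s(y|x)\,V_s(z|x),\tag{1}$$
*and one may take $|\mathcal U|\le|\mathcal X|$.*

## 2. Earlier proofs and what is new

The difficulty is that each codebook must be secure against exponentially many state sequences at once. I know of three earlier ways to handle it.

- **Truncation and Chernoff bounds.** The proof in [1] uses a strong soft-covering lemma, whose technical core is imported from [2]. The output law is split into a typical and an atypical part. Each part is concentrated separately, and the two are recombined in relative entropy. Cuff [3] gives a shorter version of the lemma in total variation, and Wiese, Nötzel and Boche [4] use a related argument.
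- **Bounded differences.** The shortest route I know first bounds the expected total variation by an ordinary soft-covering lemma. It then applies McDiarmid's inequality, as in [5, Theorem 31]. Like [3], it also needs a continuity estimate to pass from total variation to mutual information.
- **Colouring.** He and Luo [6] obtain strong secrecy from Csiszár's almost independent colourings and state-dependent typical sets.

More recently, Boche, Cai, Chen and Geitz [7] showed that strong and semantic secrecy capacities agree for arbitrarily varying wiretap channels. To use such a comparison one still needs a strong-secrecy coding theorem.

The contribution of this paper is a direct part with two simplifications.

1. **A single lower-tail estimate gives secrecy.** Upper tails require truncation because one codeword can have a huge likelihood ratio. Lower tails do not, because likelihood ratios are nonnegative. Lower bounds also suffice, because probabilities sum to one. This removes the soft-covering lemma (strong or ordinary), the typical/atypical split, McDiarmid's inequality and the continuity estimate.
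2. **Conditioning replaces code reduction.** In [1] the random code is first reduced to $n^3$ codebooks, so that a union bound can make all of them secure. We condition on the codebook being secure, which at most doubles the error.

The elementary ingredients have precedents. Lower-tail bounds for unbounded nonnegative variables appear in [8]. One-sided comparison of probabilities underlies Patarin's H-coefficient technique and the expectation method of Hoang and Tessaro [9]. The coin toss in Step 3 is Doeblin's splitting; see [10] for a use in secrecy. The decoding bound follows Gallager [11] and [12, Chapter 12]. I have not seen these ingredients used to replace strong soft covering.

The converse is standard, and I include it for completeness. It combines the Csiszár–Körner argument [13] with a reduction to i.i.d. states that is sketched in a remark of [1].

Sections 3 and 4 are the complete proof. Section 5 contains optional complements.

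## 3. Achievability

Rate $0$ is trivially achievable. Fix $P_{UX}$ with $P_U>0$, and fix a rate $0<R<I(U;Y)-I(U;Z|S)$. Choose $\alpha<I(U;Y)$ and $\beta>I(U;Z|S)$ such that
$$\tau:=(\alpha-\beta-R)/2>0.$$

The encoder will pass each letter of a word in $\mathcal U^n$ through $P_{X|U}$. Write $W_s(y|u)$ and $V_s(z|u)$ for the composed channels. With the convention $0/0=1$, put
$$q_s(z)=\sum_uP_U(u)V_s(z|u),\qquad
a(u,y)=\frac{P_{Y|U}(y|u)}{P_Y(y)},\qquad
b_s(u,z)=\frac{V_s(z|u)}{q_s(z)},$$
where $P_{Y|U}$ and $P_Y$ come from (1). Extend $q,a,b$ to words by taking products over coordinates. For $\mathbf U\sim P_U^n$ and all fixed $\mathbf y,\mathbf s,\mathbf z$,
$$\mathbb E\,a(\mathbf U,\mathbf y)=\mathbb E\,b_{\mathbf s}(\mathbf U,\mathbf z)=1.\tag{2}$$
Let $\mathbb E_{\mathbf s}$ denote expectation when $\mathbf U\sim P_U^n$ is sent under $\mathbf s$ and produces outputs $\mathbf Y,\mathbf Z$. Set $\theta=e^{-n\beta}$.

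### Step 1. Choice of constants

*There are $\rho\in(0,1]$, $c\in(0,\tau]$ and $\delta>0$ such that, for all $n$ and all allowed $\mathbf s$,*
$$\mathbb E_{\mathbf s}\big[(e^{n\alpha}/a(\mathbf U,\mathbf Y))^\rho\big]\le\eta,\qquad
\mathbb E_{\mathbf s}\big[(\theta\, b_{\mathbf s}(\mathbf U,\mathbf Z))^\rho\big]\le\eta,
\qquad\text{where }\eta=e^{-cn}.\tag{3}$$

Both $a$ and $b$ are almost surely positive here; for $a$ this uses $Q>0$. By independence of the coordinates, the two expectations equal $e^{nF(\rho,\nu_{\mathbf s})}$ and $e^{nG(\rho,\nu_{\mathbf s})}$, where
$$F(\rho,\nu)=\sum_s\nu(s)\ln\mathbb E_s\big[(e^{\alpha}/a)^\rho\big],\qquad
G(\rho,\nu)=\sum_s\nu(s)\ln\mathbb E_s\big[(e^{-\beta}b_s)^\rho\big].$$
At $(0,Q)$ both functions vanish, and their $\rho$-derivatives are $\alpha-I(U;Y)<0$ and $I(U;Z|S)-\beta<0$. So for suitable small $\rho$ and $c$, both are less than $-c$ at $(\rho,Q)$. They are linear in $\nu$, so they stay below $-c$ for $\nu$ near $Q$. This proves (3).

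### Step 2. Most codebooks are good

Let $N=\lceil e^{nR}\rceil$ and $L=\lceil e^{n(\beta+2\tau)}\rceil$. Then
$$NL\le4e^{n\alpha}\qquad\text{and}\qquad\theta L\eta\ge e^{n\tau}.$$
Draw independent words $\mathbf U_{ml}\sim P_U^n$ for $m\le N$ and $l\le L$. To send $m$, pick $l$ uniformly and transmit $\mathbf U_{ml}$. The eavesdropper's observation then has law
$$P_{\mathbf s}(\mathbf z|m)=q_{\mathbf s}(\mathbf z)\cdot\frac1L\sum_l b_{\mathbf s}(\mathbf U_{ml},\mathbf z).$$
Define the nonrandom numbers $d_{\mathbf s}(\mathbf z)=\theta^\rho\,\mathbb E[b_{\mathbf s}(\mathbf U,\mathbf z)^{1+\rho}]$. Call the codebook *good* if
$$\frac1L\sum_l b_{\mathbf s}(\mathbf U_{ml},\mathbf z)\ \ge\ 1-d_{\mathbf s}(\mathbf z)-\eta
\qquad\text{for all }m,\mathbf s,\mathbf z.\tag{4}$$

Fix $(m,\mathbf s,\mathbf z)$. Write $B_1,\dots,B_L$ for the i.i.d. summands in (4), and $d=d_{\mathbf s}(\mathbf z)$. For all $x\ge0$,
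$$e^{-x}\le1-x+x^{1+\rho}.$$
Indeed, for $x\le1$ this follows from $e^{-x}\le1-x+x^2$, and for $x\ge1$ the right side is at least $1$. Since $\mathbb EB_l=1$ by (2), we get
$$\mathbb Ee^{-\theta B_l}\le1-\theta+\theta d\le e^{-\theta(1-d)}.$$
Markov's inequality applied to $e^{-\theta\sum_lB_l}$ gives
$$\Pr\Big[\sum_lB_l<L(1-d-\eta)\Big]\le e^{\theta L(1-d-\eta)}\,e^{-\theta L(1-d)}=e^{-\theta L\eta}\le\exp(-e^{n\tau}).$$
There are only $N|\mathcal S|^n|\mathcal Z|^n$ triples $(m,\mathbf s,\mathbf z)$. So for large $n$ the codebook is good with probability at least $1/2$.

### Step 3. Every good codebook is secure

Fix a good codebook, an allowed $\mathbf s$ and any message distribution. Let $r(\mathbf z)=\min_mP_{\mathbf s}(\mathbf z|m)$ and $\sigma=\sum_{\mathbf z}r(\mathbf z)$. By (4), the identity $q_sb_s=V_s$, and (3),
$$\sigma\ \ge\ 1-\eta-\sum_{\mathbf z}q_{\mathbf s}(\mathbf z)d_{\mathbf s}(\mathbf z)
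\ =\ 1-\eta-\mathbb E_{\mathbf s}\big[(\theta\, b_{\mathbf s}(\mathbf U,\mathbf Z))^\rho\big]\ \ge\ 1-2\eta.$$

The observation $\mathbf Z$ can be generated as follows. Toss a coin $J$, independent of $M$, with heads probability $\sigma$. On heads, draw $\mathbf Z$ from $r/\sigma$. On tails, draw it from $(P_{\mathbf s}(\cdot|M)-r)/(1-\sigma)$. Given heads, $\mathbf Z$ is independent of $M$. Hence
$$I(M;\mathbf Z)\le I(M;\mathbf Z,J)=I(M;\mathbf Z|J)\le(1-\sigma)H(M)\le2\eta\ln N.$$

### Step 4. Decoding and conditioning

The decoder finds a pair $(m,l)$ maximizing the score $a(\mathbf U_{ml},\mathbf Y)$, with a fixed rule for ties, and outputs $m$.

Fix a message and an allowed $\mathbf s$, and let the codebook be random as in Step 2. Condition on the chosen index $l$, the sent word $\mathbf u$ and the output $\mathbf y$. Every other word still has law $P_U^n$. By (2) and Markov's inequality, it scores at least $a(\mathbf u,\mathbf y)$ with probability at most $1/a(\mathbf u,\mathbf y)$. The conditional error probability is therefore at most
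$$\min\{1,\ NL/a(\mathbf u,\mathbf y)\}\le4\big(e^{n\alpha}/a(\mathbf u,\mathbf y)\big)^\rho.$$
By (3), the error probability averaged over codebooks is at most $4\eta$.

Now let the code consist of all good codebooks, and let $\mu$ be the law of the random codebook conditioned on being good. Conditioning on an event of probability at least $1/2$ at most doubles the mean of a nonnegative variable. So the error is at most $8e^{-cn}$. By Step 3 the leakage is at most $2e^{-cn}\ln N$. Both tend to zero exponentially, so $R$ is achievable. ∎

## 4. Converse and cardinality bound

Put $\tilde Z=(S,Z)$. Under (1), $U$ and $S$ are independent, so $I(U;Z|S)=I(U;\tilde Z)$. Let $C^*$ be the supremum of $I(U;Y)-I(U;\tilde Z)$ over all laws (1) with $\mathcal U$ finite. Section 3 shows that $C\ge C^*$.

**Converse.** Let $R$ be achievable with parameter $\delta$. Take a code with $\ln N>n(R-\epsilon)$ and with error and leakage at most $\epsilon<1$. Let the uniform message $M$, the index $\Gamma\sim\mu$ and the states $S^n\sim Q^n$ be independent. The probability $\pi_n$ that $S^n$ is not allowed tends to $0$ by the law of large numbers.

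Decoding fails with probability at most $\epsilon+\pi_n$. Also,
$$I(M;\tilde Z^n|\Gamma)=I(M;Z^n|S^n,\Gamma)\le\epsilon+\pi_n\ln N.$$
Together with Fano's inequality, this gives
$$(1-\epsilon-2\pi_n)\ln N-\epsilon-\ln2\ \le\ I(M;Y^n|\Gamma)-I(M;\tilde Z^n|\Gamma).\tag{5}$$

The right side is $D_n-D_0$, where $D_i=I(M;Y^i,\tilde Z_{i+1}^n|\Gamma)$. With $T_i=(\Gamma,Y^{i-1},\tilde Z_{i+1}^n)$, the chain rule gives
$$D_i-D_{i-1}=I(M;Y_i|T_i)-I(M;\tilde Z_i|T_i).$$
Given $(T_i,M,X_i)$, the triple $(S_i,Y_i,Z_i)$ has law $Q(s)W_s(y|X_i)V_s(z|X_i)$. So, conditionally on each value of $T_i$, the law of $(M,X_i,S_i,Y_i,Z_i)$ has the form (1) with $U=M$. Therefore $D_i-D_{i-1}\le C^*$, and the right side of (5) is at most $nC^*$. Dividing by $n$, letting $n\to\infty$ and then $\epsilon\to0$, we get $R\le C^*$.

**Cardinality.** Let $g(p)=H(Y)-H(\tilde Z)$ when $X\sim p$. Then
$$I(U;Y)-I(U;\tilde Z)=g(P_X)-\sum_uP_U(u)\,g(P_{X|U=u}).$$
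Keep $P_X$ and the laws $P_{X|U=u}$ fixed. Vary the weights $P_U(u)\ge0$ subject to the $|\mathcal X|$ equations $\sum_uP_U(u)P_{X|U=u}=P_X$, which force the weights to sum to one. The objective is affine on this polytope, so it is maximized at a vertex. A vertex has at most $|\mathcal X|$ nonzero weights. Thus $|\mathcal U|\le|\mathcal X|$ suffices, and $C^*$ is attained by compactness. This completes the proof of the theorem. ∎

## 5. Complements

The proof in [1] passes through several further statements. Three of them follow quickly from the argument above. The fourth is false in its stated generality.

### 5.1 Little shared randomness suffices

The code in [1] has $n^3$ codebooks. In fact any number $K=K_n\to\infty$ suffices, by Ahlswede's sampling argument [14]; compare also [15].

For $x\in[0,1]$, convexity gives $e^{cnx}\le1+x/\eta$. So Step 4 yields $\mathbb E_\mu\exp(cn\,\mathrm{err}_\gamma(m,\mathbf s))\le9$. For independent $\gamma_1,\dots,\gamma_K\sim\mu$ it follows that
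$$\mathbb E\sum_{m,\ \mathbf s\text{ allowed}}\exp\Big(cn\sum_k\mathrm{err}_{\gamma_k}(m,\mathbf s)\Big)\le N|\mathcal S|^n9^K.$$
Fix a draw for which the sum is at most this bound, and take logarithms. The uniform distribution on these $K$ good codebooks has error at most
$$\frac{\ln(N|\mathcal S|^n)}{cnK}+\frac{\ln9}{cn}=O\Big(\frac1K+\frac1n\Big).$$

### 5.2 Convex constraint sets

Let the allowed sequences be those with $\nu_{\mathbf s}\in\mathcal Q$, where $\mathcal Q$ is a nonempty closed convex set of state distributions. Write $I_\nu$ for mutual information under (1) with $\nu$ in place of $Q$. Theorem 2 of [1] says that every nonnegative rate below
$$\min_{\nu\in\mathcal Q}I_\nu(U;Y)-\max_{\nu\in\mathcal Q}I_\nu(U;Z|S)$$
is achievable.

Choose $\alpha$ below the minimum and $\beta$ above the maximum, with $\alpha-\beta>R$. Steps 2–4 use the score $a$ only through (2) and (3), so it suffices to find a score for which these hold.

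Let $a$ range over the convex set of strictly positive functions with $\mathbb E\,a(U,y)=1$ for all $y$. Put $h(a,\nu)=\sum_s\nu(s)\mathbb E_s\ln a$. If $a_\nu$ is the score of Section 3 for the state law $\nu$, then for $0<t<1$,
$$h\big((1-t)a_\nu+t,\ \nu\big)\ge I_\nu(U;Y)+\ln(1-t).$$
Hence $\inf_\nu\sup_ah>\alpha$.

Sion's minimax theorem [16] allows us to exchange $\sup$ and $\inf$ for a continuous concave–convex function on a product of convex sets, one of which is compact. It gives a single $a$ with $\min_\nu h(a,\nu)>\alpha$. As $\rho\downarrow0$, uniformly in $\nu$,
$$F(\rho,\nu)/\rho\to\alpha-h(a,\nu),\qquad G(\rho,\nu)/\rho\to I_\nu(U;Z|S)-\beta.$$
Both limits have negative maxima on $\mathcal Q$, so (3) holds.

### 5.3 The converse for one exact type

Suppose $Q$ is rational and only sequences of type exactly $Q$ are allowed. The capacity is still $C^*$. The converse in [1] uses the coupling construction of its Appendix F. Padding is enough.

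Take $n$ with $nQ$ integral. Fix $\kappa\in(0,1)$, and draw only the first $k=\lfloor(1-\kappa)n\rfloor$ states i.i.d. from $Q$. With probability tending to one, no state $s$ has occurred more than $nQ(s)$ times. In that case, complete the sequence to type exactly $Q$ by a fixed rule. Otherwise complete it in any fixed way.

Inequality (5) still holds with $\pi_n\to0$, because $S^n$ is still independent of $(M,\Gamma)$. Its right side is at most
$$I(M;Y^k|\Gamma)-I(M;\tilde Z^k|\Gamma)+(n-k)\ln|\mathcal Y|\ \le\ kC^*+(n-k)\ln|\mathcal Y|,$$
by the same telescoping sum on the first $k$ letters. Let $n\to\infty$ and then $\epsilon,\kappa\to0$.

### 5.4 The general max–inf bound fails

Theorem 3 of [1] asserts, for every constraint set $\mathcal Q$, that the capacity is at most
$$\max_{P_{TUX}}\ \inf_{\nu\in\mathcal Q\text{ rational}}\big[I_\nu(U;Y|T)-I_\nu(U;S,Z|T)\big].\tag{6}$$
The law of the auxiliary variables in its proof depends on $\nu$, so that proof does not justify this order of optimization. Here is a counterexample, of the parallel-channel kind studied in [17].

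Let $\mathcal S=\{1,2\}$, and let $\mathcal Q$ consist of the two point masses, so that the state is constant in time. The input is a pair of bits $(A_1,A_2)$. The receiver sees both bits, each erased independently with probability $1/2$. The eavesdropper sees $A_s$.

For a message $m\in\mathbb Z_N$, choose $k\in\mathbb Z_N$ uniformly. Using ordinary erasure codes, send $k$ on the first component and $k+m$ on the second. The leakage is zero, so the capacity is at least $\frac12\ln2$.

On the other hand, put $J_s=I(U;A_s|T)$ and $J_{12}=I(U;A_1,A_2|T)$. Then $I(U;Y|T)=\frac14(J_{12}+J_1+J_2)$. The average of the bracket in (6) over the two states is
$$\tfrac14(J_{12}-J_1-J_2)\le\tfrac14I(U;A_2|A_1,T)\le\tfrac14\ln2.$$
So (6) is at most $\frac14\ln2$, which is less than the capacity. The main theorem is unaffected, since Sections 3 and 4 do not use (6).
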